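# Gradient catastrophe at arbitrary loss in nonlinear flexible mechanical metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Demiquel, Achilleos, Theocharis and Tournat indicate that the gradient catastrophe of a wide pulse in a chain of rotating units survives weak losses, and that the resulting extreme event is later and lower. We prove that the catastrophe occurs for every value $G$ of the scaled loss. It takes place at the pulse center, at finite intensity, with a square-root singularity. Its time is strictly increasing in $G$, and equals $\frac12+\frac{4-\pi}{8}G+O(G^2)$ for weak loss and $G-G^{-1}+O(G^{-3})$ for strong loss. The intensity at the catastrophe is $2-(5-\pi)G+O(G^2)$. Error estimates connect these results to the damped nonlinear Schrödinger equation and to the discrete chain at all times before the catastrophe.

## I. INTRODUCTION

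Rogue waves are short-lived concentrations of energy that occur in water, optical fibers and many other media. Their standard model is the Peregrine soliton [1] of the focusing nonlinear Schrödinger (NLS) equation. One route to it starts from a wide pulse, which compresses until the dispersionless equations develop an infinite gradient [2–4]. Bertola and Tovbis showed that dispersion resolves this gradient catastrophe into spikes of Peregrine shape [5], and the effect has been measured in optics [6].

Demiquel *et al.* [7] brought this mechanism to flexible mechanical metamaterials (FlexMM). They formally derived a damped NLS equation for a chain of rotating units and simulated it for scaled losses $G\le0.8$. Mechanical rogue waves have since been observed in a different lattice with low dissipation [8].

Losses destroy the integrability on which Refs. [3,5] rely. Earlier work with losses includes simulations [7,9] and an approximate map to the lossless equation, valid for $Gt\ll1$ [10]. Semiclassical theorems for analytic data do not need integrability, but they cover short times [11]. To our knowledge, it was not known whether sufficient loss suppresses the catastrophe, or how the catastrophe point depends on the loss.

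We answer both questions. The main new ingredient is a change of variables in which the ill-posed dispersionless equations preserve positivity of Fourier coefficients. This gives a comparison principle and shows that the pulse center controls the whole line.

Section II presents the chain and its envelope equation. Section III recalls the lossless catastrophe and states the main result. Section IV proves that the catastrophe always occurs, and Sec. V locates it. The error estimates are proved in the appendices.

## II. MODULATED WAVES IN THE DAMPED CHAIN

### A. Equations of motion

Unit $n\in\mathbb Z$ has displacement $U_n$ and rotation $\theta_n$. Define the strain $\sigma_n=(U_{n+1}-U_{n-1})/2$ and the average $(Mf)_n=(f_{n-1}+2f_n+f_{n+1})/4$. The model of Ref. [7] is

$$
\begin{aligned}
\ddot U_n&=U_{n+1}-2U_n+U_{n-1}-\tfrac12(\cos\theta_{n+1}-\cos\theta_{n-1})-\Gamma_U\dot U_n,\\
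\alpha^{-2}\ddot\theta&=K_\theta(4M-6)\theta-4K_s\cos\theta\,M\sin\theta-4\sin\theta\,[\sigma+M(1-\cos\theta)]-\Gamma_\theta\dot\theta .
\end{aligned}\tag{1}
$$

Dots denote $d/dT$, and $\Gamma_{U,\theta}=\epsilon^2\gamma_{U,\theta}\ge0$. The two linear branches are

$$
\nu(k)=2|\sin\tfrac k2|,\qquad \Omega(k)=\big(\omega^2\cos^2\tfrac k2+\omega_\pi^2\sin^2\tfrac k2\big)^{1/2},
$$

with $\omega^2=\alpha^2(4K_s+2K_\theta)$ and $\omega_\pi^2=6\alpha^2K_\theta$. We assume

$$
0<K_\theta<K_s<\tfrac14,\qquad \omega-\omega_\pi<2<\omega+\omega_\pi .\tag{2}
$$

The first condition makes the envelope equation focusing, and the second controls three-wave resonances. Both parameter sets of Ref. [7] satisfy (2), with $(\omega,\omega_\pi)\approx(1.594,0.551)$ and $(1.857,1.741)$.

### B. Validity of the effective NLS equation

For the carrier $k=0$, set $P=\alpha^2(K_\theta-K_s)/(2\omega)$ and $Q=\alpha^2(4K_s-1)/\omega$. Given an amplitude $A_0$ and a soliton number $N$, define

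$$
L=\frac N{A_0}\sqrt{\frac{2P}Q},\qquad x=\frac{\epsilon n}L,\qquad t=\frac{\epsilon^2|Q|A_0^2}{N}\,T,\qquad G=\frac{\gamma_\theta\alpha^2N}{2|Q|A_0^2}.
$$

The envelope equation is

$$
i\psi_t+\frac1{2N}\psi_{xx}+N|\psi|^2\psi=-iG\psi,\qquad \psi(x,0)=\operatorname{sech}x .\tag{3}
$$

**Theorem 1.** *Assume (2), and fix $A_0,N,\gamma_U,\gamma_\theta$ and $t_1$. Release the chain from rest with $\theta_n=2\epsilon A_0\operatorname{sech}x$ and $U_n=-\epsilon A_0^2L\tanh x$, as in Ref. [7]. For small $\epsilon$, all $n$ and $0\le t\le t_1$,*

$$
\big|\theta_n-2\epsilon A_0\operatorname{Re}(\psi e^{i\omega T})\big|\le C\epsilon^2|\log\epsilon|,\qquad
\big|\sigma_n+\epsilon^2A_0^2|\psi|^2\big|\le C\epsilon^3|\log\epsilon| .
$$

The proof is in Appendix A.

## III. SEMICLASSICAL LIMIT AND GRADIENT CATASTROPHE

### A. Lossless configuration

Writing $\psi=\sqrt\rho\,e^{iNS}$ and $u=S_x$, and letting $N\to\infty$ in (3), gives

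$$
\rho_t+(\rho u)_x=-2G\rho,\qquad u_t+uu_x=\rho_x,\qquad (\rho,u)|_{t=0}=(\operatorname{sech}^2x,0).\tag{4}
$$

For $G=0$ the solution is known [2,4]. At $x=0$ it is

$$
\rho=\sec^2\chi,\qquad t=\sin\chi\cos\chi,\qquad 0\le\chi<\pi/4,\tag{5}
$$

so it breaks at $t=1/2$ with $\rho=2$.

### B. Results with losses

We write $f\asymp h$ when $f/h$ lies between two positive constants.

**Theorem 2 (main result).** *For every $G\ge0$ there is a finite time $t_c(G)$ such that (4) has a real-analytic solution on $\mathbb R\times[0,t_c)$ with the following properties.*

*(a) The inequalities $\rho(x,t)\le\rho(0,t)$ and $|u_x(x,t)|\le-u_x(0,t)$ hold. There is $\rho_c(G)\in(0,\infty)$ such that, as $t\uparrow t_c$,*

$$
-u_x(0,t)\asymp(t_c-t)^{-1/2},\qquad \rho_c-\rho(0,t)\asymp(t_c-t)^{1/2}.
$$

*(b) As $G\to\infty$, $\;t_c=G-G^{-1}+O(G^{-3})$.*

*(c) The time $t_c$ is strictly increasing in $G$, and $\frac12<t_c<G+\frac1{2G}$ for $G>0$. At each fixed $t>0$ before the catastrophe, $\rho(0,t)$ is strictly decreasing in $G$.*

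*(d) As $G\to0$,*

$$
t_c=\frac12+\frac{4-\pi}8G+O(G^2),\qquad \rho_c=2-(5-\pi)G+O(G^2).
$$

**Theorem 3.** *Fix $G\ge0$ and $t_1<t_c(G)$. As $N\to\infty$, the solution of (3) satisfies*

$$
|\psi|^2=\rho+O(N^{-1}),\qquad N^{-1}\operatorname{Im}(\bar\psi\psi_x)=\rho u+O(N^{-1}),
$$

*uniformly on $\mathbb R\times[0,t_1]$, together with every $x$-derivative.*

Theorem 3 is proved in Appendix B. Combined with Theorem 1, it gives for the chain itself

$$
-\frac{\sigma_n}{\epsilon^2A_0^2}=\rho(x,t)+O(N^{-1})+O_N(\epsilon|\log\epsilon|),\qquad 0\le t\le t_1<t_c(G).\tag{6}
$$

The strain of the chain therefore follows the singular solution of Theorem 2 arbitrarily close to the catastrophe.

## IV. GRADIENT CATASTROPHE AT ARBITRARY LOSS

We use the abstract Cauchy–Kovalevskaya (CK) theorem [12] in the following form. Let $B_\eta$, $0<\eta\le\eta_0$, denote the bounded holomorphic functions on a strip of half-width $\eta$, or on a disc of radius $\eta$. Suppose that $\mathcal F(t,\cdot)$ is continuous in $t$ and maps the ball of radius $\varrho$ in $B_\eta$ into $B_{\eta'}$ with Lipschitz constant $C_1/(\eta-\eta')$. Suppose also that $\|\mathcal F(t,0)\|_{\eta'}\le C_2/(\eta_0-\eta')$. Then $f_t=\mathcal F(t,f)$, $f(0)=0$, has a unique solution in the corresponding ball of $B_{\eta_0/2}$, for a time proportional to $\eta_0\min(1/C_1,\varrho/C_2)$. The solution inherits holomorphic dependence on parameters.

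### A. A positive expansion

Put $g(t)=e^{-2Gt}$ and $\rho=gr$. Then (4) becomes

$$
r_t+(ru)_x=0,\qquad u_t+uu_x=g\,r_x .\tag{7}
$$

Write the particle paths as $x=a-w(a,t)$ and set $p=w_a$. Replace the label $a$ by the angle $\phi$ defined by $\sin\phi=\tanh a$. Then $\operatorname{sech}a=\cos\phi$ and $\partial_a=\cos\phi\,\partial_\phi$. Mass conservation gives

$$
r=\frac{\cos^2\phi}{1-p},\qquad u=-w_t,\qquad -u_x=\frac{p_t}{1-p}.\tag{8}
$$

The equation $x_{tt}=gr_x$ becomes

$$
w_{tt}=g\,\mathcal K\big[(1-p)^{-2}\big],\qquad p=\cos\phi\,w_\phi,\qquad
\mathcal Kf=-\frac{(f\cos^4\phi)_\phi}{2\cos\phi},\tag{9}
$$

with $w=w_t=0$ initially.

Let $\mathcal C$ be the cone of nonnegative combinations of $\cos2k\phi$, $k\ge0$. Let $\mathcal S$ be the cone of nonnegative combinations of $s_j=\sin j\phi$, with $j$ odd and positive.

**Lemma 1.** *The cone $\mathcal C$ is closed under products, $\mathcal K$ maps $\mathcal C$ into $\mathcal S$, and $\cos\phi\,\partial_\phi$ maps $\mathcal S$ into $\mathcal C$.*

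*Proof.* The first and last claims follow from $2\cos i\phi\cos j\phi=\cos(i+j)\phi+\cos(i-j)\phi$. For the second,

$$
\mathcal K\cos2k\phi=\tfrac12\cos^2\phi\,[(k+2)s_{2k+1}+(k-2)s_{2k-1}],
$$

and hence

$$
8\mathcal K\cos2k\phi=(k+2)s_{2k+3}+(3k+2)s_{2k+1}+(3k-2)s_{2k-1}+(k-2)s_{2k-3}.
$$

All coefficients are nonnegative for $k\ge2$. Since $s_{-j}=-s_j$, the right side equals $4s_3+4s_1$ for $k=0$ and $3s_5+5s_3+2s_1$ for $k=1$. ∎

Replace $g$ by $\lambda g$ in (9), and expand $w=\sum_{n\ge1}\lambda^nw_n$ and $p=\sum_{n\ge1}\lambda^np_n$. The function $(1-p)^{-2}$ has positive Taylor coefficients. By Lemma 1 and induction, $w_n$ and $\partial_tw_n$ are trigonometric polynomials in $\mathcal S$, while $p_n$, $\partial_tp_n$ and $\partial_t^2p_n$ lie in $\mathcal C$. Define

$$
\Pi(\eta,t)=\sum_{n\ge1}p_n\big|_{\phi=i\eta}\in[0,\infty],
$$

which is nondecreasing in $\eta\ge0$ and in $t$. Call $t$ *subcritical* if $\Pi(\eta,t)<1$ for some $\eta>0$, and let $t_c$ be the supremum of the subcritical times.

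We have $|\cos2k\phi|\le\cosh2k\eta$ for $|\operatorname{Im}\phi|\le\eta$. So up to any subcritical time, the series at $\lambda=1$ converges in a strip and solves (9). By CK the solution is also analytic in $t$.

For real $\phi$ we get $|p|\le p(0,t)<1$ and $|p_t|\le p_t(0,t)$. Thus $a\mapsto x$ is a diffeomorphism, and (8) gives the two inequalities of Theorem 2(a).

The first term of the series at the center is

$$
p_1(0,t)=2h(t),\qquad h(t)=\int_0^t(t-s)g(s)\,ds=\frac t{2G}-\frac{1-e^{-2Gt}}{4G^2},\tag{10}
$$

with $h=t^2/2$ for $G=0$. Since $p_1(0,t)<1$ at subcritical times, $t_c$ is finite, and $t_c<G+1/(2G)$ for $G>0$. It remains to show that $t_c>0$ and that a singularity forms there.

### B. The imaginary axis

As in Garabedian's treatment of elliptic Cauchy problems [13] and in vortex-sheet theory [14], continuation to imaginary position gives a hyperbolic system. At $\phi=i\eta$, put $\mu=\sinh\eta$, $R=r$ and $V=iu$. Then

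$$
R_t=R^2V_\mu,\qquad V_t=gRR_\mu,\qquad (R,V)|_{t=0}=(1+\mu^2,0).\tag{11}
$$

The characteristic speeds are $\pm\Lambda$, where $\Lambda=cR$ and $c=\sqrt{gR}$.

Let $\Delta_\ell$ be the closed triangle bounded by $[-\ell,\ell]$ and the two inward characteristics from its endpoints. Its apex is $(0,t_\ell)$, and $t_\ell$ increases with $\ell$. We use three classical facts about strictly hyperbolic systems.

1. The values of $\ell$ for which (11) has a smooth solution with $R>0$ on $\Delta_\ell$ form a nonempty open interval $(0,\ell_*)$. The solution is unique [15].
2. If $\ell_*$ and $t_*=\sup t_\ell$ are finite, then $R$, $1/R$ and the first derivatives cannot all be bounded on $\bigcup\Delta_\ell$ [15].
3. The solution is real-analytic, because the data are [16].

**Lemma 2.** *Every $t<t_*$ is subcritical. On each $\Delta_\ell$ the series converges to the solution of (11), and $\Pi=1-(1+\mu^2)/R<1$.*

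*Proof.* Let $t<t_*$ be subcritical. By CK uniqueness, the series agrees with the solution of (11) near $\mu=0$. The function $\Pi(\cdot,t)$ is a series in $\cosh2k\eta$ with nonnegative coefficients. By Pringsheim's theorem, it is singular at the end of its interval of convergence. It therefore converges to the analytic function $1-(1+\mu^2)/R$ on the whole section of each triangle at time $t$.

Suppose now that $t_c<t_*$. Choose $\eta_0>0$ such that $[0,\sinh\eta_0]\times[0,t_c]$ lies in a triangle. By the previous paragraph and monotone convergence, $\Pi(\eta_0,t_c)\le1-\delta$ for some $\delta>0$. This is also true if $t_c=0$.

For $|\lambda|<1$, the pair $(p,w_t)$ at time $t_c$ is then holomorphic and uniformly bounded in a smaller strip, with $|p|\le1-\delta$. Equation (9) is a first-order system for this pair. CK continues it for a time independent of $\lambda$, holomorphically in $\lambda$, with $|p|\le1-\delta/2$. The Taylor coefficients in $\lambda$ are again the $p_n$. Letting $\lambda\uparrow1$ produces subcritical times beyond $t_c$, a contradiction. ∎

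In particular, $0<t_*\le t_c<\infty$. The functions $\cosh2k\eta$ and $\sinh(2k+1)\eta$ are polynomials in $\mu$ with nonnegative coefficients. Hence, on the right half of every triangle,

$$
R\ge1,\qquad R_{\mu\mu}\ge2,\qquad V,\ V_\mu,\ V_{\mu\mu},\ R_\mu\ge0 .\tag{12}
$$

### C. Formation of the singularity

We follow Lax's Riccati method [17]. Define $A=RV_\mu=R_t/R$ and $B=cR_\mu$. At $\mu=0$ we have $A=-u_x(0,t)$ and $B=0$. Differentiating (11) gives

$$
A_t=A^2+\tfrac12B^2+\Lambda B_\mu,\qquad B_t=\tfrac32AB-GB+\Lambda A_\mu .\tag{13}
$$

Let $D=\partial_t-\Lambda\partial_\mu$ be the derivative along inward characteristics, and let $H=A+B$. Then

$$
D(V+2c)=-2Gc,\qquad D\log R=A-B,\qquad DH=H\big(A+\tfrac12B\big)-GB .\tag{14}
$$

By (12), $A,B\ge0$, so

$$
DH\ge\tfrac12H^2-GH .\tag{15}
$$

**Bounded intensity.** Initially $H=2\ell\sqrt{1+\ell^2}$ at $\mu=\ell$. If this exceeds $4G$, then (15) forces $t_\ell\le2/(\ell\sqrt{1+\ell^2})$. Since $t_\ell$ increases with $\ell$, the value $\ell_*$ is finite. The first identity in (14), with $V\ge0$, gives $gR\le1+\ell_*^2$. Thus $R$ is bounded above and below. Since $R(0,t)$ increases, $\rho(0,t)$ has a finite positive limit $\rho_c$ as $t\uparrow t_*$.

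**Unbounded gradient.** By (15), $e^{Gt}H$ is nondecreasing along inward characteristics. Each of these ends on the axis, where $H=A$. If $A(0,t)$ were bounded, all first derivatives would be bounded on $\bigcup\Delta_\ell$, contradicting fact 2. Since $A(0,t)=p_t/(1-p)$ is increasing, it tends to infinity as $t\uparrow t_*$. Hence $t_*$ is not subcritical, and $t_c=t_*$.

**Rate.** Set

$$
X=R^{-1/4}H=R^{3/4}V_\mu+\sqrt g\,R^{1/4}R_\mu .
$$

By (12), both terms are nondecreasing in $\mu$, and the second has a positive derivative. Thus $0<(R^{-1/4}B)_\mu\le X_\mu$. From (14),

$$
DX=\tfrac34R^{1/4}X^2-GR^{-1/4}B .
$$

Differentiate in $\mu$, using $\Lambda_\mu=\frac32B$ and $R_\mu/R=B/\Lambda$:

$$
DX_\mu=\tfrac32(B+H)X_\mu+\tfrac3{16}R^{1/4}\frac B\Lambda X^2-G(R^{-1/4}B)_\mu .
$$

For $Y=R^{3/4}X_\mu/X^3$ the unbounded terms cancel, leaving

$$
DY=G\left[\frac{3B}H-\frac{(R^{-1/4}B)_\mu}{X_\mu}\right]Y+\frac3{16}\frac{R^{5/4}}\Lambda\frac BH .
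$$

Therefore $-GY\le DY\le3GY+C$. Initially $Y\asymp1$ for $\ell_*/2\le\mu\le\ell_*$, so $Y\asymp1$ on the axis near $t_c$.

On the axis $Y=R^{5/4}B_\mu/A^3$, and (13) reads

$$
A_t=A^2+\sqrt g\,R^{1/4}YA^3 .
$$

It follows that $-(A^{-2})_t\asymp1$, and so $A\asymp(t_c-t)^{-1/2}$. Integrating $\partial_t\log\rho=A-2G$ completes the proof of Theorem 2(a).

## V. EFFECT OF LOSSES ON THE CATASTROPHE POINT

The recursion of Sec. IV A expresses $p_n(i\eta,t)$ as an integral of $g(t_1)\cdots g(t_n)$ against a nonnegative kernel. Rescaling the integration variables by $t$ gives

$$
p_n(i\eta,t)=t^{2n}\int_{[0,1]^n}e^{-2Gt(v_1+\dots+v_n)}\,dm_{n,\eta}(v),\tag{16}
$$

where the measure $m_{n,\eta}\ge0$ does not depend on $t$ or $G$. Thus $\Pi$ decreases with $G$, and $t_c$ is nondecreasing.

### A. Strong losses

By comparison with $G=0$, there are $t_0,\eta_0>0$ such that $\Pi(\eta_0,t_0)\le1/2$ for all $G$. Write $\mathcal L=\cos\phi\,\partial_\phi\mathcal K$, so that $p_{tt}=g\mathcal L(1-p)^{-2}$. Direct calculation gives

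$$
\mathcal L1=6\cos^4\phi-4\cos^2\phi,\qquad (\mathcal Lf)(0)=2f(0)-\tfrac12f''(0).
$$

Hence $(\mathcal L1)(0)=2$ and $(\mathcal L^21)(0)=12$.

For $t\le t_0$, substitute into the equation three times, using Cauchy estimates on successively smaller strips:

$$
p=O(t/G),\qquad p=h\,\mathcal L1+O(t/G^3),
$$

$$
p_{tt}=g\left[\mathcal L1+2h\,\mathcal L^21+O(t/G^3+t^2/G^2)\right].
$$

Since $\int_0^\infty gh\,dt=1/(16G^3)$, at $\phi=0$ and $t=t_0$ we obtain

$$
p_t=\frac1G+\frac3{2G^3}+O(G^{-5}),\qquad t_0p_t-p=\int_0^{t_0}t\,p_{tt}\,dt=\frac1{2G^2}+O(G^{-4}).
$$

The force-free continuation $p^{\rm f}=p(t_0)+(t-t_0)p_t(t_0)$ therefore reaches $1$ at $\phi=0$ at the time

$$
t_{\rm f}=G-G^{-1}+O(G^{-3}).
$$

As $p(0,t)$ is convex in $t$, we have $t_c\le t_{\rm f}$.

For the lower bound, take $t_0\le t\le t_{\rm f}-G^{-3}$ and $|\operatorname{Im}\phi|\le G^{-3}$. By positivity and evenness,

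$$
|p^{\rm f}|\le p^{\rm f}(0,t)+O(G^{-6})\le1-\tfrac12G^{-4}.
$$

Put $\delta=e^{-Gt_0}$, $f_1=p-p^{\rm f}$ and $f_2=[w_t-w_t(t_0)]/\delta$. These satisfy

$$
\partial_tf_1=\delta\cos\phi\,\partial_\phi f_2,\qquad \partial_tf_2=(g/\delta)\,\mathcal K(1-p^{\rm f}-f_1)^{-2},
$$

with $g/\delta\le\delta$. On the ball of radius $G^{-4}/4$, both CK constants are at most $\delta$ times a power of $G$. The CK time is therefore exponentially large in $G$, and the solution is regular on the whole interval. By Theorem 2(a), $t_c\ge t_{\rm f}-G^{-3}$. This proves (b).

### B. Losses always delay the catastrophe

By (16), $\rho(0,t)=g/[1-\Pi(0,t)]$ is strictly decreasing in $G$. By (16) and Hölder's inequality, $\Pi$ is also log-convex in $(\log t,Gt)$. The subcritical pairs thus form a convex set in these coordinates.

Let $G_1<G_2$. By (b), there is a subcritical pair $(t',G')$ with $t'>t_c(G_1)$. For $t<t_c(G_1)$ and $0<\delta<1$, the pair defined by

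$$
t_\delta=t^{1-\delta}t'^{\,\delta},\qquad G_\delta t_\delta=(1-\delta)G_1t+\delta G't'
$$

is subcritical. Choose $\delta$ small, and then $t$ close to $t_c(G_1)$. This makes $G_\delta<G_2$ and $t_\delta>t_c(G_1)$. Hence $t_c(G_2)\ge t_\delta>t_c(G_1)$. Together with (5) and (10), this proves (c).

### C. Weak losses

**Smooth dependence up to the catastrophe.** Label a point by the starting points $\ell\ge\ell'$ of its leftward and rightward characteristics. With $Z_\pm=V\pm2c$, system (11) becomes

$$
\partial_{\ell'}Z_+=\frac{g'}g\,c\,\partial_{\ell'}t,\qquad
\partial_\ell Z_-=-\frac{g'}g\,c\,\partial_\ell t,\qquad
\partial_{\ell'}(\Lambda\partial_\ell t)+\partial_\ell(\Lambda\partial_{\ell'}t)=0,\tag{17}
$$

where $c=(Z_+-Z_-)/4$ and $\Lambda=c^3/g(t)$. On $\ell=\ell'$ the data are $t=0$, $Z_\pm=\pm2\sqrt{1+\ell^2}$ and $\partial_\ell t=-\partial_{\ell'}t=1/(2\Lambda)$.

At $G=0$ the $Z_\pm$ are explicit and the equation for $t$ is linear. The solution is therefore smooth on all of $-2\le\ell'\le\ell\le2$. Cross-differentiation turns (17) into a semilinear wave system, so the solution on this compact triangle persists and is smooth in $G$ for small $G$.

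On the axis $\ell'=-\ell$ we obtain smooth functions $t(\ell,G)$ and $R(\ell,G)$. At $G=0$ we have $R=1+\ell^2$, and (5) gives $t=\ell/(1+\ell^2)$ for $\ell\le1$. Since $A=\partial_\ell R/(R\,\partial_\ell t)$, the catastrophe is the first zero of $\partial_\ell t$. This zero is simple and close to $\ell=1$. Thus $t_c$ and $\rho_c$ are smooth in $G$ near $0$.

**Reduction to a lossless problem.** The first variation of (17) depends on $g$ only through $\partial_Gg|_{G=0}=-2t$. To compute it, we may take $g=1/(1+\beta t)$ with $\beta=2G$. For this $g$ the lens transformation of Ref. [10] is exact:

$$
\tilde x=\frac x{1+\beta t},\qquad s=\frac t{1+\beta t},\qquad \tilde r=(1+\beta t)r,\qquad \tilde u=(1+\beta t)u-\beta x .
$$

It maps (7) to the lossless system with initial velocity $-\beta\tilde x$. At $\tilde x=iy$, with $\tilde R=\tilde r$ and $\tilde V=i\tilde u$,

$$
\tilde R_s=(\tilde R\tilde V)_y,\qquad \tilde V_s=\tilde V\tilde V_y+\tilde R_y,\qquad (\tilde R,\tilde V)|_{s=0}=(\sec^2y,\beta y).
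$$

For constant $z$, the Zakharov–Shabat action density $\kappa=[(z-\tilde V/2)^2-\tilde R]^{1/2}$ satisfies $\kappa_s=[(z+\tilde V/2)\kappa]_y$, as substitution shows. It vanishes on the inward characteristic $\tilde R^{1/2}+\tilde V/2=z$.

Take $1<z<\sqrt2$ and $\beta$ small. Integrate this conservation law over the region between that characteristic and the two axes:

$$
\int_0\sqrt{(z-\beta y/2)^2-\sec^2y}\;dy=z\int_0\sqrt{z^2-\tilde R(0,s)}\;ds .
$$

Each integral ends at the zero of its integrand. Differentiate at $\beta=0$ and use (5):

$$
\int_0^{\operatorname{arcsec}z}\frac{\chi-(\partial_\beta\tilde R)\,ds/d\chi}{\sqrt{z^2-\sec^2\chi}}\,d\chi=0 .
$$

The Abel transform is injective, so the numerator vanishes. At fixed $\tilde R=\sec^2\chi$, this says that $\partial_\beta s=-\chi\cos^3\chi/(2\sin\chi)$.

Undoing the lens transformation gives the history of the pulse center:

$$
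\begin{aligned}
t&=\sin\chi\cos\chi+G\left(2\sin^2\chi\cos^2\chi-\frac{\chi\cos^3\chi}{\sin\chi}\right)+O(G^2),\\
\rho&=\sec^2\chi-4G\tan\chi+O(G^2).
\end{aligned}\tag{18}
$$

Here $\chi$, defined by $\sec^2\chi=(1+2Gt)R$, is a smooth coordinate near $\ell=1$. The coefficients in (18) and their derivatives therefore extend by continuity to $\chi=\pi/4$. Near that point,

$$
\frac{dt}{d\chi}=\cos2\chi+\frac{\pi-1}2G+O\big(G^2+G|\chi-\tfrac\pi4|\big).
$$

The catastrophe is thus at $\chi=\frac\pi4+\frac{\pi-1}4G+O(G^2)$. Substitution in (18) proves (d).

## VI. CONCLUSIONS

No amount of linear loss removes the gradient catastrophe of the sech pulse, and every increase of the loss postpones it. Weak loss increases the onset time by the fraction $\frac{4-\pi}4G\approx0.215\,G$. It lowers the amplitude at onset by the fraction $\frac{5-\pi}4G\approx0.465\,G$. Under strong loss the nonlinearity imprints a focusing phase before the pulse decays, and that phase produces the catastrophe at $t\approx G$. The critical loss $0.675$ reported in Ref. [7] for $N=6$ concerns the height of a peak at finite $N$. It does not mark the disappearance of the catastrophe.

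These results have three limits. Equation (6) concerns an infinite chain, with $\epsilon\to0$ before $N\to\infty$. The decrease of $\rho_c$ is proved for weak loss only. Finally, Theorem 1 transfers to the chain every peak of (3) at fixed $N$, but we have not proved that the first spike after $t_c$ has the Peregrine shape when $G>0$. If the threefold amplification of Ref. [5] persists, the peak rotation will be $6\sqrt2\,\epsilon A_0[1-(5-\pi)G/4+O(G^2)]$. We leave this as a conjecture.

## APPENDIX A: PROOF OF THEOREM 1

We use the normal-form and Gronwall method of Ref. [18]. Estimates are in the Wiener algebra $\|f\|=\int_{-\pi}^\pi|\hat f|\,dk$, which controls $\sup_n|f_n|$. The symbols $\nu$ and $\Omega$ act as Fourier multipliers.

**Normal form.** With $q=M(1-\cos\theta)$, Eq. (1) gives

$$
\ddot\sigma+\Gamma_U\dot\sigma+\nu^2(\sigma+q)=0,\qquad \ddot\theta+\alpha^2\Gamma_\theta\dot\theta+\Omega^2\theta=\mathcal N,
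$$

$$
\mathcal N=4\alpha^2\big[K_s(M\theta-\cos\theta\,M\sin\theta)-(\sigma+q)\sin\theta\big].
$$

Put $b=\frac12(\theta+i\Omega^{-1}\dot\theta)$ and $z=\sigma+i\nu^{-1}\dot\sigma$, with $\operatorname{Im}z=0$ initially. Then

$$
\dot b=-i\Omega b+\mathcal R,\qquad \dot z=-i\nu(z+q)-i\Gamma_U\operatorname{Im}z,\tag{A1}
$$

where $\mathcal R=\frac i2\Omega^{-1}\mathcal N-\frac12\alpha^2\Gamma_\theta(b-\bar b)$.

The Cauchy–Schwarz inequality gives $\Omega(l)\ge\omega|\cos\frac l2\sin\frac{l'}2|+\omega_\pi|\sin\frac l2\cos\frac{l'}2|$. Adding the same inequality with $l$ and $l'$ exchanged yields

$$
\Omega(l)+\Omega(l')\ge(\omega+\omega_\pi)\,\big|\sin\tfrac{l\pm l'}2\big| .
$$

We also have $|\Omega(l)^2-\Omega(l')^2|=(\omega^2-\omega_\pi^2)|\sin\frac{l+l'}2\sin\frac{l-l'}2|$, so

$$
|\Omega(l)-\Omega(l')|\le(\omega-\omega_\pi)\,\big|\sin\tfrac{l+l'}2\big| .
$$

By (2), the multipliers

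$$
m_{jj'}=-\frac{\nu(k)\cos^2(k/2)}{2[\nu(k)-j\Omega(l)-j'\Omega(l')]},\qquad k=l+l',\quad j,j'=\pm,
$$

are therefore bounded. With $b_+=b$ and $b_-=\bar b$, they define a bounded quadratic map by

$$
\widehat{\mathcal B(b)}(k)=\sum_{j,j'}\int m_{jj'}\,\hat b_j(l)\,\hat b_{j'}(k-l)\,dl .
$$

The variable $\tilde z=z-\mathcal B(b)$ satisfies

$$
\dot{\tilde z}=-i\nu\tilde z-i\nu M\big(1-\cos\theta-\tfrac12\theta^2\big)-i\Gamma_U\operatorname{Im}z-\mathcal B'(b)\mathcal R .
$$

Hence $W=(b/\epsilon,\tilde z/\epsilon^2)$ obeys

$$
\dot W=-i\operatorname{diag}(\Omega,\nu)W+\epsilon^2\mathcal F_\epsilon(W).\tag{A2}
$$

The linear flow is an isometry, and $\mathcal F_\epsilon$ is Lipschitz on bounded sets, uniformly in $\epsilon$.

**Approximate solution.** The solution of (3) is global and of Schwartz class. In the variables $\xi=\epsilon n$ and $\tau=\epsilon^2T$, the function $F=A_0\bar\psi$ solves

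$$
iF_\tau+PF_{\xi\xi}+Q|F|^2F=-\tfrac i2\alpha^2\gamma_\theta F .\tag{A3}
$$

With $E=e^{-i\omega T}$, set

$$
\theta_{\rm a}=\epsilon FE+\epsilon^3F_3E^3+{\rm c.c.},\qquad F_3=-\frac{\alpha^2(\frac83K_s-2)}{8\omega^2}F^3 .
$$

Let $z_{\rm a}$ solve the second equation of (A1) exactly, with forcing $q(\theta_{\rm a})$ and the true initial value. We use the fact that a multiplier $m$ applied to a sampled function $f(\epsilon n)$ has norm at most $\int_{\mathbb R}|m(\epsilon\kappa)\hat f(\kappa)|\,d\kappa$.

The function $\zeta=z_{\rm a}+\epsilon^2|F|^2$ is initially $O(\epsilon^4)$. It satisfies

$$
\dot\zeta+i\nu\zeta+i\Gamma_U\operatorname{Im}\zeta=\epsilon^4\partial_\tau|F|^2-\tfrac i2\epsilon^2\nu(F^2E^2+{\rm c.c.})+O(\epsilon^5).
$$

Define

$$
\zeta_1=\frac{\epsilon^4}{i\nu+\epsilon^2}\,\partial_\tau|F|^2-\frac{\epsilon^2}2\left[\frac\nu{\nu-2\omega}F^2E^2+\frac\nu{\nu+2\omega}\bar F^2E^{-2}\right].
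$$

Condition (2) gives $2\omega>2\ge\nu$. For Schwartz $f$,

$$
\int\frac{|\hat f(\kappa)|}{\nu(\epsilon\kappa)+\epsilon^2}\,d\kappa=O(\epsilon^{-1}|\log\epsilon|).
$$

Thus $\zeta_1=O(\epsilon^3|\log\epsilon|)$, and the forcing in the equation for $\zeta-\zeta_1$ is $O(\epsilon^5|\log\epsilon|)$. Duhamel's formula and Gronwall's inequality give $\zeta=O(\epsilon^3|\log\epsilon|)$ for $T=O(\epsilon^{-2})$.

It follows that

$$
\mathcal N(\theta_{\rm a},\operatorname{Re}z_{\rm a})=\alpha^2\epsilon^3\left[(8K_s-2)|F|^2FE+(\tfrac83K_s-2)F^3E^3+{\rm c.c.}\right]+O(\epsilon^4|\log\epsilon|).
$$

Equation (A3) cancels the terms in $\epsilon^3E$, and $F_3$ cancels those in $\epsilon^3E^3$. The residual in the $\theta$ equation is therefore $O(\epsilon^4|\log\epsilon|)$.

The corresponding $W_{\rm a}$ solves (A2) with residual $O(\epsilon^3|\log\epsilon|)$ and initial error $O(\epsilon^2)$. Gronwall's inequality gives $\|W-W_{\rm a}\|=O(\epsilon|\log\epsilon|)$ for $t\le t_1$, which proves both estimates. ∎

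## APPENDIX B: PROOF OF THEOREM 3

We combine Grenier's variables [19] with Garabedian's energy method in a complex domain [13]. The estimate reaches every $t_1<t_c$ because positivity bounds the wave speeds in a strip by their values on the imaginary axis.

**Bounds in a strip.** Take $(\mu,t)$ with $\mu=\sinh\eta>0$ in one of the triangles. Write $w(i\eta,t)=iw_0$ and set

$$
y=\arctan\mu-w_0=\int_0^\mu\frac{d\mu'}R .
$$

The identity $\tanh(\operatorname{Im}\phi)=\sin(\operatorname{Im}a)/\cosh(\operatorname{Re}a)$ shows that $|\operatorname{Im}a|\le\arctan\mu$ implies $|\operatorname{Im}\phi|\le\eta$. In this $a$-strip, Lemmas 1 and 2 give

$$
|p|\le\Pi<1,\qquad |\operatorname{Im}w|\le w_0,\qquad |\operatorname{Im}w_t|\le V,\qquad |r|\le R .
$$

For $|\operatorname{Im}x|\le y$, the map $a\mapsto x+w(a)$ is thus a contraction of the $a$-strip into itself. Therefore $u$ and $\sqrt r=\operatorname{sech}a\,(1-p)^{-1/2}$ are holomorphic functions of $x$, and

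$$
|\operatorname{Im}u|+\sqrt g\,|\sqrt r|\le V+c\qquad\text{for }|\operatorname{Im}x|\le y .\tag{B1}
$$

Both functions decay exponentially in $\operatorname{Re}x$, since $\mathcal Kf$ contains the factor $\cos^2\phi$.

Choose $\ell<\ell_*$ with $t_\ell>t_1$, and solve $d\mu/dt=-\Lambda-\delta R$ with $\mu(0)=\ell$. For small $\delta>0$, this curve remains in $\Delta_\ell$ with $\mu>0$ up to $t_1$. Along it,

$$
dy/dt=-(V+c+\delta).\tag{B2}
$$

Let $\Sigma_t=\{|\operatorname{Im}x|<y(t)\}$. Applying the preceding bounds in a slightly wider strip shows that all derivatives of $u$ and $\sqrt r$ are bounded in $L^2(\Sigma_t)$.

**Energy estimate.** Seek $\psi=e^{-Gt}(\mathsf a_1+i\mathsf a_2)e^{iN\Phi}$, where $\mathsf a_1,\mathsf a_2,\Phi$ are real for real $x$ and

$$
\Phi_t+\tfrac12v^2=g(\mathsf a_1^2+\mathsf a_2^2),\qquad v=\Phi_x .
$$

For $\mathbf U=(\mathsf a_1,\mathsf a_2,v/(2\sqrt g))$, Eq. (3) follows from

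$$
\mathbf U_t=\mathbf M(\mathbf U)\mathbf U_x+G(0,0,\mathbf U_3)+\frac1{2N}\mathbf J\mathbf U_{xx},
$$

$$
\mathbf M=-vI+\sqrt g\begin{pmatrix}0&0&-\mathsf a_1\\0&0&-\mathsf a_2\\ \mathsf a_1&\mathsf a_2&0\end{pmatrix},
$$

where $\mathbf J\mathbf U=(-\mathsf a_2,\mathsf a_1,0)$. The vector $\mathbf U^0=(\sqrt r,0,u/(2\sqrt g))$ solves this system without its last term. The difference $f=\mathbf U-\mathbf U^0$ vanishes initially and satisfies

$$
f_t=\mathbf M(\mathbf U)f_x+\mathbf M(f)\mathbf U^0_x+G(0,0,f_3)+\frac1{2N}\mathbf J(f+\mathbf U^0)_{xx}.\tag{B3}
$$

Define $\mathcal E=\sum_{j=0}^3\iint_{\Sigma_t}|\partial_x^jf|^2$. For holomorphic $f$, this is equivalent to the squared $H^3(\Sigma_t)$ norm, so it controls $f$ and $f_x$ uniformly. The operator $\mathbf J\partial_x^2$ is skew-adjoint on each horizontal line and contributes nothing to $d\mathcal E/dt$.

For holomorphic $e$, Green's formula gives

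$$
2\operatorname{Re}\iint e^*\mathbf Me_x=\Big(\int_{\rm top}-\int_{\rm bottom}\Big)\operatorname{Im}(e^*\mathbf Me)-2\operatorname{Re}\iint e^*\mathbf M_xe .
$$

On the boundary,

$$
|\operatorname{Im}(e^*\mathbf Me)|\le\Big[|\operatorname{Im}v|+\sqrt g\,(|\mathsf a_1|^2+|\mathsf a_2|^2)^{1/2}\Big]|e|^2 .
$$

By (B1), the bracket is at most $V+c+\delta$ while $\mathcal E$ is below a fixed small constant. The motion of the boundary contributes $(dy/dt)\int_{\partial\Sigma_t}|e|^2$. By (B2), the boundary terms therefore have a nonpositive sum.

Apply this to $e=\partial_x^jf$ for $j\le3$. The remaining terms are bounded by Sobolev product estimates, and we obtain

$$
d\mathcal E/dt\le C(\mathcal E+N^{-2}).
$$

For large $N$ this maintains the smallness assumption and gives $\mathcal E\le CN^{-2}$ on $[0,t_1]$.

**Existence.** Apply a sharp frequency cutoff in $\operatorname{Re}x$ to the right side of (B3). This gives an ordinary differential equation for band-limited functions. The cutoff is an orthogonal projection on each horizontal line, so the same estimate holds uniformly in the cutoff. Compactness then yields a holomorphic solution of (B3) with the same bound.

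The resulting $\psi$ solves (3) in every $H^s(\mathbb R)$, and so it is the unique solution. Cauchy's estimates give $\partial_x^jf=O(N^{-1})$ on the real line for every $j$, which proves the theorem. ∎
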